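# Nonlinearly Stable Wormholes in (2+1) Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traversable wormholes with BTZ exteriors are easy to construct, but their stability has been examined only for perturbations that keep the throat circular. In this work we construct wormholes of (2+1) gravity with negative cosmological constant that are stable under all small perturbations of their initial data, with no symmetry assumption and no linearization. They are supported by thin shells of pure tension or of Chaplygin gas with subluminal sound speed. The junction conditions reduce exactly to the real or complex sinh-Gordon equation, whose conserved quantities keep the throat open and traversable for all time. Every BTZ geometry with $M<|J|$, apart from a resonant set of measure zero, occurs as the exterior of such a wormhole. This includes exteriors without angular momentum, and the inequality is sharp for the class considered.

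## I. Introduction

Morris and Thorne [1] showed how to obtain a traversable wormhole by choosing its geometry and reading the matter from the field equations. The method shows that the matter must be exotic, but it does not tell whether the wormhole survives a disturbance. Thin-shell wormholes [2] made that question tractable for radial motion.

Gravity in 2+1 dimensions is a natural place to go further, since its vacuum has no local degrees of freedom and yet contains the Bañados–Teitelboim–Zanelli (BTZ) family [3]. Larrañaga [4] obtained two traversable wormholes by joining a prescribed interior to a non-rotating BTZ exterior, without giving their matter a dynamics. Bejarano et al. [5] found the linear stability criterion for circular perturbations of a thin-shell throat. Tsukamoto and Kokubu [6] added rotation and showed that overspinning exteriors allow radial stability with subluminal sound. Recently, Bunney and Mann [7] classified the radially stable shells of positive energy between static BTZ regions.

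In four dimensions, Bronnikov et al. [8] established the linear stability of a wormhole under spherical and axial perturbations, and Akai and Nakao [9] studied nonlinear but spherical disturbances. Such restrictions matter: Pitre et al. [10] find that static spherical fluid shells are unstable to non-radial modes. We know of no traversable wormhole, in any dimension, that has been proved stable under nonlinear perturbations without symmetry.

In this work we give such wormholes. Several of our tools have precedents. Ben-Menahem [11] largely reduced a self-gravitating string in 2+1 dimensions to one nonlinear wave equation. Kawamoto et al. [12] showed that a pure-tension junction has constant mean curvature, and tension and fluid junctions were solved perturbatively in [13]. The passage from Gauss–Codazzi to sinh-Gordon equations is the Pohlmeyer–Lund–Regge reduction of test strings [14], and our conserved functional follows the energy–Casimir method [15]. The new results are the global stability theorem for the self-gravitating spacetime and the determination of the exteriors to which it applies.

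The second section lists the required properties and states the results. The third gives the structure equations and the fourth describes the matter. The fifth solves the field equations for all time, and the sixth recovers the geometry. The seventh presents the specific solutions, and the eighth the conclusions.

## II. Wormhole Solutions

### A. Properties of stable traversable wormholes

We set $\Lambda=-1$ and write the BTZ metric as

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\Big(d\varphi-\frac{J}{2r^2}dt\Big)^2,\qquad f=r^2-M+\frac{J^2}{4r^2}.\tag{1}$$

A *stationary wormhole* $W$ is a finite chain of regions (1), each with its own $(M,J)$ and with $f>0$. Consecutive regions are joined by a thin shell on a cylinder $r=a$, with their $\varphi$-circles matched. The first and last regions, the *exteriors*, extend to $r=\infty$.

Fix a compact annulus $\Sigma$ of the slice $t=0$ that crosses all the shells. The vacuum beyond $\Sigma$ does not enter the equations of motion of the shells. We call $W$ *nonlinearly stable* if there are $\epsilon_0,C>0$ such that every smooth initial data set on $\Sigma$, at $C^2$ distance $\epsilon<\epsilon_0$ from that of $W$, is induced by a solution $W'$ with these properties:

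1. $W'$ is a chain of the same number of BTZ regions, the outer two reaching infinity. Their parameters differ from those of $W$ by at most $C\epsilon$.
2. In each region that it bounds, each shell is a smooth graph $r=R(t,\varphi)$, defined for all $t\in\mathbb R$, with $|R-a|+|dR|\le C\epsilon$.
3. The density and pressure of each shell stay within $C\epsilon$ of their stationary values.
4. $W'$ has a global time function, and hence no closed causal curves.
5. Every event can send signals to both infinities, and receive signals from both, within a uniformly bounded time. In particular there are no horizons.

Initial data are described in Section V.B. They determine uniquely the history of each shell and the vacuum metric beside it.

### B. Results

We call $(M,J)$ *non-resonant* if neither $M+J$ nor $M-J$ belongs to $\{-1,-4,-9,\dots\}$. A stationary wormhole is *admissible* if its regions are non-resonant and each shell is made of one of the two kinds of matter defined in Section IV.

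**Theorem 1.** *Every admissible wormhole is nonlinearly stable.*

**Theorem 2.** *A non-resonant BTZ geometry is the exterior, on both sides, of an admissible wormhole if and only if $M<|J|$.*

Here $(M,J)$ and $(M,-J)$ count as the same geometry. Theorem 1 is proved in Sections V and VI, and Theorem 2 in Section VII.

## III. Structure Equations of the Wormhole

### A. Field equations and junction conditions

The field equations are $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$, so the vacuum has constant curvature $-1$. Consider a timelike shell of arbitrary shape, with induced metric $h$ and unit normal $n$ pointing from its $-$ side to its $+$ side. We write the two extrinsic curvatures $\nabla n$ as

$$K^\pm=D\pm B .$$

The Israel condition [16] for the surface energy–momentum tensor is

$$S=2\big[(\operatorname{tr}B)\,h-B\big].\tag{2}$$

Traces and determinants are always taken with one index raised.

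### B. Orthonormal basis

Let $h=-(e^0)^2+(e^1)^2$, and define the connection form $\omega$ by $de^0=-\omega\wedge e^1$ and $de^1=-\omega\wedge e^0$. With $K^a=K^a{}_b\,e^b$, the Codazzi and Gauss equations on either side are

$$dK^0=-\omega\wedge K^1,\qquad dK^1=-\omega\wedge K^0,\tag{3}$$

$$d\omega=(\det K-1)\,e^0\wedge e^1 .\tag{4}$$

Taking sums and differences over the two sides, $B$ and $D$ each satisfy (3), and

$$S^{ab}D_{ab}=0,\qquad d\omega=(\det B+\det D-1)\,e^0\wedge e^1.\tag{5}$$

These are all the local equations. Given a solution, the vacuum metric at signed distance $x$ from the shell is $dx^2+h(L\,\cdot,L\,\cdot)$, with $L=\cosh x+K^\pm\sinh x$.

### C. Circular shells

On a cylinder $r=a$ of (1), take $e^0=\sqrt f\,dt$ and $e^1=a\,d\varphi-J\,dt/2a$. For the normal towards increasing $r$, the extrinsic curvature is

$$\mathsf K(M,J)=a\sqrt f\,(d\varphi^2-dt^2)=-\frac{1-j^2}{k}(e^0)^2+2j\,e^0e^1+k\,(e^1)^2,\tag{6}$$

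where $j=J/2a^2$ and $k=\sqrt{1+j^2-M/a^2}$. Its determinant is $1$.

## IV. The Energy–Momentum Tensor

### A. Two kinds of shell

Each shell has a material constant $\kappa$, which is not perturbed. We require

$$0<|\kappa|<1,\qquad \mu:=1-\kappa^2>0 .$$

The density $\sigma$ and pressure $p$ obey $\sigma p=-4\kappa^2$, in one of two ways.

* **Type I (pure tension).** Here $\sigma=-2\kappa$ and $p=2\kappa$, so $B=\kappa h$.
* **Type II (Chaplygin gas, or transonic string [17]).** Here $\sigma=-2\kappa/v$ and $p=2\kappa v$, where $v=\tanh\xi$ and $\xi>0$ is a field on the shell. In the rest frame, $B^a{}_b=\kappa\operatorname{diag}(v,1/v)$. The sound speed is $\sqrt{dp/d\sigma}=v<1$.

In both cases $\det B=\kappa^2$. A stationary shell has $\det K^\pm=1$, and therefore

$$\det D=\mu>0.\tag{7}$$

A tensor $B$, given in any orthonormal basis, is of type II exactly when

$$|B_{00}+B_{11}|>2|B_{01}|,\qquad |B_{11}|>|B_{00}|,\qquad 0<\det B<1,\tag{8}$$

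where $\det B=B_{01}^2-B_{00}B_{11}$. The first inequality says that a boost diagonalizes $B$. The second then says that the spacelike eigenvalue has the larger modulus. The sign of $\kappa$ is that of $B_{11}$.

### B. Exotic matter

Every chain contains a shell at which $r$ is minimal, the *throat*. There (6) gives $B_{11}>0$, so $\sigma<0$, and rays crossing the shell orthogonally see a violation of the null energy condition. Exotic matter is thus necessary, as in [4]. Shells with $\kappa<0$ satisfy the dominant energy condition.

## V. Solution of the Field Equations

### A. Reduction to wave equations

Appendix A shows that (3) provides coordinates $(\tau,y)$ on the shell in which

$$\omega=\xi_y\,d\tau+\xi_\tau\,dy .\tag{9}$$

For type I, wherever $\det D>0$, we define $\xi$ by $\det D=\mu e^{-4\xi}$. Then

$$e^0=e^{\xi}d\tau,\qquad e^1=e^{\xi}dy,\qquad D=\pm2\sqrt\mu\,d\tau\,dy,\tag{10}$$

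and the only remaining equation is

$$\xi_{\tau\tau}-\xi_{yy}+2\mu\sinh2\xi=0 .\tag{11}$$

For type II there is a potential $\chi$ such that

$$e^0=\cosh\xi\,d\tau,\qquad e^1=\sinh\xi\,dy,\qquad D=v\big[\chi_y(d\tau^2+dy^2)+2\chi_\tau\,d\tau\,dy\big].\tag{12}$$

With $v'=dv/d\xi$, the remaining equations are

$$\xi_{\tau\tau}-\xi_{yy}+\mu\sinh\xi\cosh\xi=vv'(\chi_\tau^2-\chi_y^2),\qquad (v^2\chi_\tau)_\tau=(v^2\chi_y)_y .\tag{13}$$

Conversely, every solution of (11), or of (13) with $\xi>0$, gives a solution of (2)–(5). Both systems are invariant under Lorentz transformations of $(\tau,y)$, and their characteristics $d\tau=\pm dy$ are causal for $h$.

The quantities $\xi$, $d\tau$, $dy$ and $d\chi$ are single-valued. Going once around the shell therefore translates $(\tau,y)$ by a constant vector $P$. A direction that is spacelike for $h$ has $|d\tau|<|dy|$, so $P$ is spacelike. A Lorentz transformation and a dilation then give coordinates $(\eta,\theta)$ in which the identification is $\theta\sim\theta+2\pi$.

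### B. Initial data

An initial data set consists of:

* the metric and extrinsic curvature of $\Sigma$, smooth up to each circle $\Gamma$ where $\Sigma$ meets a shell;
* the velocity of the shell relative to $\Sigma$ on each side of $\Gamma$;
* for type II, the density and velocity of the fluid on $\Gamma$.

Distance is measured in the piecewise $C^2$ norm of these fields.

Let $X$ be the unit tangent of $\Gamma$, and $u$ its future unit normal within the shell. On each side the data determine $g(\nabla_Xu,X)$, $K^\pm(X,X)$ and $K^\pm(X,u)$. Besides the vacuum constraints, they must satisfy the junction constraints: the line element of $\Gamma$ and $g(\nabla_Xu,X)$ agree on the two sides, and $B(X,\cdot)$ satisfies (2).

Since $S(u,u)\ne0$, the first equation of (5) fixes $D(u,u)$. Thus $B$, $D$, the basis of (10) or (12), and $\omega(X)$ are known along $\Gamma$. For type I, (7) ensures that $\det D>0$ there when $\epsilon$ is small.

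These quantities give the curve $\Gamma$ in the $(\tau,y)$ plane and the values of $\xi$ and $d\chi$ on it. By (9) they also give the normal derivative of $\xi$. We thus have Cauchy data for (11) or (13). The vector $P$, the tangent of $\Gamma$ and the values of $\xi,d\xi,d\chi$ are all within $O(\epsilon)$ of the stationary ones.

### C. A conserved energy

The stationary shell has constant $\xi=\xi_0$. For type I, $\xi_0=0$. For type II, $d\chi_0$ has constant components, and (13) gives

$$(\chi_0)_\tau^2-(\chi_0)_y^2=\mu\cosh^4\xi_0=:\lambda^2>0 .$$

There are therefore boosted coordinates $(\bar\tau,\bar y)$ in which $d\chi_0=\lambda\,d\bar\tau$. For the perturbed shell we use the same boost and put $\delta=\chi-\lambda\bar\tau$. For type I we put $\chi=\delta=0$ and use no boost.

Define

$$\mathcal E=\Big[\tfrac12(\xi_{\bar\tau}^2+\xi_{\bar y}^2)+\tfrac12v^2(\delta_{\bar\tau}^2+\delta_{\bar y}^2)+U\Big]d\bar y+\big[\xi_{\bar\tau}\xi_{\bar y}+v^2\delta_{\bar\tau}\delta_{\bar y}\big]d\bar\tau,\tag{14}$$

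with

$$U_{\rm I}=2\mu\sinh^2\xi,\qquad U_{\rm II}=\frac\mu2\Big(\cosh\xi-\frac{\cosh^2\xi_0}{\cosh\xi}\Big)^2 .$$

This form is closed. For type I it is the energy current of (11), whose potential is $V=U_{\rm I}$. For type II, (13) follows from the Lagrangian

$$\tfrac12(\xi_\tau^2-\xi_y^2)+\tfrac12v^2(\chi_\tau^2-\chi_y^2)-V,\qquad V=\tfrac\mu2\sinh^2\xi .$$

Subtract from its energy current $\lambda$ times the closed form $v^2(\chi_{\bar\tau}d\bar y+\chi_{\bar y}d\bar\tau)$. The result is (14) with potential $V-\lambda^2v^2/2$, which differs from $U_{\rm II}$ by a constant.

In both cases $U\ge c\,(\xi-\xi_0)^2$ for some $c>0$. For type II this follows from $U_{\rm II}\ge\frac\mu2(\cosh\xi-\cosh\xi_0)^2$ and $\xi,\xi_0>0$. Moreover, on a curve with $|d\bar\tau|\le s\,d\bar y$ and $s<1$, the form $\mathcal E$ is at least $1-s$ times its first term.

### D. Global existence

The equations are semilinear, so they have a unique smooth solution near $\Gamma$. The translates of $\Gamma$ in $\eta$, and the circles of constant $\eta$, satisfy the slope condition with a fixed $s<1$.

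On every translate reached by the solution, $\oint\mathcal E=\oint_\Gamma\mathcal E=O(\epsilon^2)$. This bounds $\xi-\xi_0$ in $H^1$, and the Sobolev inequality on the circle gives $|\xi-\xi_0|\le C\epsilon$. In particular the shell never leaves the regime in which the reduction holds.

To control derivatives, put $\partial_\pm=\partial_\tau\pm\partial_y$ and $I_\pm=(\partial_\pm\xi)^2+v^2(\partial_\pm\chi)^2$. The field equations read

$$\partial_+\partial_-\xi=-V'+vv'\,\partial_+\chi\,\partial_-\chi,\qquad v\,\partial_+\partial_-\chi=-v'(\partial_+\xi\,\partial_-\chi+\partial_-\xi\,\partial_+\chi).$$

The cubic terms cancel in the derivative of $I_\pm$, leaving

$$\partial_\mp I_\pm=-2V'(\xi)\,\partial_\pm\xi .$$

Since $\xi$ is bounded, $\sqrt{1+I_\pm}$ grows at most linearly along characteristics. First derivatives are therefore bounded on finite time intervals. Higher derivatives obey linear equations whose coefficients involve lower ones, so the solution is smooth for all $\eta\in\mathbb R$.

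Applying the conservation law once more, on every circle of constant $\eta$ we obtain

$$\sup|\xi-\xi_0|+\|d\xi\|_{L^2}+\|d\chi-d\chi_0\|_{L^2}\le C\epsilon .\tag{15}$$

This proves property 3. From here on, all $O(\epsilon)$ estimates are uniform in time.

## VI. Geometry of the Wormhole

### A. Embedding the shells

Estimate (15) controls the geometry of a shell, but we must still exclude a slow drift of its position. For this we use the holonomy around it.

Fix one side of a shell, and represent anti-de Sitter space by the quadric $\langle Y,Y\rangle=-1$ in $\mathbb R^{2,2}$. The structure equations of Section III.B are the integrability conditions of

$$\begin{aligned}dY&=e^0E_0+e^1E_1,& dE_0&=-e^0Y+\omega E_1+K^0n,\\ dn&=K^0E_0+K^1E_1,& dE_1&=e^1Y+\omega E_0-K^1n .\end{aligned}$$

They therefore define a frame $\mathcal F=(Y,E_0,E_1,n)\in SO(2,2)$ on the whole $(\eta,\theta)$ plane. Since $\mathcal F^{-1}d\mathcal F$ is periodic, $\mathcal F(\eta,\theta+2\pi)=H\mathcal F(\eta,\theta)$ for a constant matrix $H$.

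For the stationary shell, $\mathcal F^{-1}\partial_\theta\mathcal F$ is a constant $Z_0$, which represents the Killing field $\partial_\varphi$. For the perturbed shell, (9), (10), (12) and (15) show that it is $O(\epsilon)$-close to $Z_0$ in $L^1$ on every circle. Integrating once around and using Grönwall's inequality, we find at every point $q$

$$\mathcal F(q)^{-1}H\mathcal F(q)=e^{2\pi Z_0}+O(\epsilon).$$

By non-resonance, the exponential map is invertible near $2\pi Z_0$ (Appendix B). The left side thus equals $e^{2\pi Z(q)}$ for a unique

$$Z(q)=Z_0+O(\epsilon).\tag{16}$$

This local logarithm commutes with conjugation by elements near the identity. Hence $Z=\mathcal F(q)Z(q)\mathcal F(q)^{-1}$ is locally constant, and so constant, with $H=e^{2\pi Z}$.

Appendix B associates with $Z$ two parameters $(M',J')$, a function $r$, and closed forms $dt,d\varphi$ in which the metric is (1). The parameters, the value $r(q)$, and the components of $dt,d\varphi,dr$ along $E_0,E_1,n$ are smooth functions of $Z(q)$ alone. By (16) they are all within $O(\epsilon)$ of their stationary values, everywhere on the shell. By (15), so are the coefficients of $e^0$ and $e^1$.

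The Jacobian of $(\eta,\theta)\mapsto(t,\varphi)$ is therefore uniformly close to a constant invertible matrix. By the contraction principle, this map is a diffeomorphism of the plane.

Next compare one turn around the shell, starting at $q$, with the orbit $e^{\theta Z}Y(q)$ for $0\le\theta\le2\pi$. The two curves have the same endpoints, and in the frame $\mathcal F(q)$ they stay within $O(\epsilon)$ of each other. The closed forms have the same integrals along both, so $\oint dt=0$ and $\oint d\varphi=2\pi$.

It follows that the shell embeds in the BTZ spacetime $(M',J')$ as an entire graph $r=R(t,\varphi)$ with $|R-a|+|dR|=O(\epsilon)$. The sign of $dr(n)$ is unchanged.

### B. Joining the regions

Let $\Sigma_i$ be one of the vacuum pieces of $\Sigma$. Its constraint equations are its Gauss–Codazzi equations, so its universal cover also immerses in the quadric.

Along a circle $\Gamma$, the frame $(Y,u,X,n)$ can be computed from $\Sigma_i$ or from the shell. Both versions obey the same ordinary differential equation, with coefficients $g(\nabla_Xu,X)$, $K(X,X)$ and $K(X,u)$. An isometry therefore makes them coincide. Hence $\Sigma_i$ and its adjacent shells share the holonomy $H$. The logarithm argument, applied across $\Sigma_i$, shows that they also share $Z$.

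They consequently lie in a single BTZ spacetime. There $\Sigma_i$ is $C^1$-close to the unperturbed annulus, and so it is embedded. If it meets two shells, their graphs never touch, since they stay near different radii.

We keep the region between the two graphs or, for an exterior, the region beyond its graph. Gluing these regions along the shells gives a solution $W'$ that induces the given data and has properties 1 and 2.

### C. Absence of a horizon

Rescale the times $t_i$ of the regions by constants so that they agree across the shells of $W$. On the shells of $W'$ we then have $dt_i=dt_{i+1}+O(\epsilon)$.

We build a time function $\mathcal T$ region by region, starting with $\mathcal T=t_1$. Suppose it is defined up to the shell preceding region $i$, where it equals $\mathcal T_S(t_i,\varphi)$ with $d\mathcal T_S=dt_i+O(\epsilon)$. Put $F(t_i)=\mathcal T_S(t_i,0)$. Then $F'=1+O(\epsilon)$, and $\mathcal T_S-F$ is $O(\epsilon)$ together with its first derivatives. In region $i$ set

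$$\mathcal T=F(t_i)+\zeta(r)\,(\mathcal T_S-F),$$

where $\zeta$ is a fixed cutoff, equal to $1$ near that shell and to $0$ a short distance away.

We have $d\mathcal T=dt_i+O(\epsilon)$ on the support of $\zeta$, and $d\mathcal T=F'dt_i$ elsewhere, so the induction continues. Since $dt_i$ is timelike, the continuous function $\mathcal T$ increases strictly along future causal curves. This is property 4.

Finally, in the coordinates (1) of each region, consider the curves

$$d\varphi=\frac{J}{2r^2}dt,\qquad dr=\pm\beta f\,dt .$$

They are null for $\beta=1$ and timelike for $\beta=\frac12$. They meet the shells transversally, because $dR=O(\epsilon)$. The time they spend in a region is $\int dr/(\beta f)$, which is uniformly bounded and converges at $r=\infty$. Concatenating them, to the future or to the past, connects any event with either infinity in bounded $\mathcal T$-time. This is property 5, and Theorem 1 is proved. ∎

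## VII. Specific Solutions

### A. Exteriors with $M\ge|J|$

On an admissible shell, the vectors $\partial_\pm$ are causal and satisfy $B(\partial_\pm,\partial_\pm)=0$. By (10), (12) and $\det D>0$, the numbers $D(\partial_+,\partial_+)$ and $D(\partial_-,\partial_-)$ have strictly opposite signs. The extrinsic curvature on either side must therefore take both signs on causal vectors.

On the other hand, the metric of the cylinder $r=a$ is

$$h=\Big(a^2-\frac M2\Big)(d\varphi^2-dt^2)+\Big[\frac M2(dt^2+d\varphi^2)-J\,dt\,d\varphi\Big].$$

If $M\ge|J|$, the bracket is non-negative, and $a^2>M/2$ outside the horizon. Every causal vector then has $d\varphi^2\le dt^2$, so (6) cannot take both signs. No admissible wormhole has such an exterior.

### B. Exteriors with $M<|J|$

**1. Rotating exteriors.** Let $J\neq0$. Because $M<|J|$, we can choose $a$ with

$$2a^2>|J|,\qquad 2Ma^2\le J^2 .$$

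Join the regions $r\ge a$ of $(M,J)$ and $(M,-J)$, as in [6]. Then $K^+=\mathsf K(M,J)$ and $K^-=-\mathsf K(M,-J)$, so

$$B^a{}_b=\operatorname{diag}\Big(\frac{1-j^2}{k},\,k\Big),\qquad \kappa^2=1-j^2\in(0,1).$$

The two eigenvalues are compared by

$$k^2-(1-j^2)=\frac{J^2-2Ma^2}{2a^4}\ge0 .$$

The shell is of type II when this inequality is strict, and of type I when it is an equality. In particular, for $0<M<|J|$ a single string of constant negative tension suffices, with

$$a^2=\frac{J^2}{2M},\qquad \sigma=-p=-2\sqrt{1-M^2/J^2}.$$

This is the radius found in [6] to be stable under linear radial perturbations for every barotropic fluid.

**2. Non-rotating exteriors.** Let $J=0$ and $M<0$. We confine the rotation to an interior region. Choose any radii $0<a_1<a_2$ and form the following chain:

* an exterior $(M,0)$ with $r\ge a_1$;
* an interior $(M-bJ_0,\,J_0)$ with $a_1\le r\le a_2$;
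* an exterior $(M,0)$ with $r\ge a_2$.

Put $k_i=\sqrt{1-M/a_i^2}$, so that $k_1>k_2>1$. We take $J_0>0$ small and fix $b$ with

$$\frac{2k_2^3}{1+k_2^2}<b<k_2^2 .\tag{17}$$

This interval is non-empty because $2k_2<1+k_2^2$.

At radius $a_i$, let $j=J_0/2a_i^2$ and $\Delta=\mathsf K(M-bJ_0,J_0)-\mathsf K(M,0)$. The interior has $k^2=k_i^2+2bj+j^2$, so (6) gives

$$\Delta_{00}=\frac{bj}{k_i^3}+O(j^2),\qquad \Delta_{01}=j,\qquad \Delta_{11}=\frac{bj}{k_i}+O(j^2),$$

$$\det\Delta=j^2\Big(1-\frac{b^2}{k_i^4}\Big)+O(j^3).$$

By the upper bound in (17), $\det\Delta$ is small and positive at both radii.

At the throat $r=a_1$ we have $B=\mathsf K(M,0)+\Delta/2$ and $D=\Delta/2$. Hence $\det B=1-\frac14\det\Delta$ lies in $(0,1)$. The other inequalities of (8) hold because $(B_{00},B_{01},B_{11})$ is close to $(-1/k_1,0,k_1)$. The throat is of type II.

At $r=a_2$ we have $B=-\Delta/2$, so $\det B=\frac14\det\Delta$ lies in $(0,1)$. The first inequality of (8) follows from the lower bound in (17), and the second from $k_2>1$. This shell is of type II with $\kappa<0$, so it is made of ordinary matter.

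If $(M,0)$ is non-resonant, so is the interior for small $J_0$. The wormhole is then admissible, and Theorem 2 is proved. ∎

Both solutions admit an infinite-dimensional family of non-circular perturbations. With one shell, any small periodic change of the Cauchy data for (11) or (13) gives one.

With two shells, the data must also assign the same two parameters to the interior. At $a_2$, the derivative of $\det\Delta$ with respect to the exterior mass is nonzero. Stationary outer shells with the same $\kappa$ therefore realize all nearby interior parameters. By the implicit function theorem, shifting the outer data along this family restores the matching after any small change of the Cauchy data.

## VIII. Conclusions

We have constructed traversable wormholes in (2+1) gravity whose matter obeys a fixed causal equation of state. They remain close to their stationary form, free of horizons and of closed causal curves, under all small perturbations of the initial data. This strengthens the existence result of [4] and the linear radial stability of [5,6] to nonlinear stability without symmetry. The exteriors can be any non-resonant BTZ geometry with $M<|J|$, rotating or not.

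The result is classical, concerns thin shells, and bounds the perturbations without asserting that they decay. It leaves open the resonant values, which include global anti-de Sitter space. It also does not cover $M\ge|J|$, which contains the massless exteriors of the examples in [4]. In that range admissible wormholes do not exist. For $M>0$ in that range, a symmetric barotropic throat with $dp/d\sigma<1$ is already radially unstable [6]. Whether other matter can stabilize those exteriors is not decided here.

## Appendix A. Reduction of the Gauss–Codazzi Equations

**Type I.** The first equation of (5) gives $\operatorname{tr}D=0$, that is, $D_{00}=D_{11}$. Where $\det D=D_{01}^2-D_{00}^2>0$, a unique boost brings $D$ to the form $2w\,e^0e^1$, with $w=\pm\sqrt\mu\,e^{-2\xi}$.

Then $D^0=-we^1$ and $D^1=we^0$, and (3) becomes

$$dw\wedge e^a+2w\,de^a=0 .$$

The forms $e^{-\xi}e^a$ are therefore closed, which gives (10) and (9). The second equation of (5) becomes $\xi_{\tau\tau}-\xi_{yy}=\mu e^{2\xi}(e^{-4\xi}-1)$, which is (11).

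**Type II.** In the rest frame, $B^0=\kappa ve^0$ and $B^1=\kappa e^1/v$. Equation (3) for $B$ reads

$$d(ve^0)=v^{-1}de^0,\qquad d(e^1/v)=v\,de^1 .$$

Equivalently, $e^0/\cosh\xi$ and $e^1/\sinh\xi$ are closed. This gives the basis in (12), equation (9), and $B=\kappa\sinh\xi\cosh\xi\,(dy^2-d\tau^2)$.

The first equation of (5) now says $D_{\tau\tau}=D_{yy}=:m$. Put $w=D_{\tau y}$ and

$$\alpha=m\,d\tau+w\,dy,\qquad \gamma=w\,d\tau+m\,dy .$$

Then $D^0=-\alpha/\cosh\xi$ and $D^1=\gamma/\sinh\xi$. From (9) we have $\omega\wedge\gamma=-d\xi\wedge\alpha$ and $\omega\wedge\alpha=-d\xi\wedge\gamma$. Equation (3) for $D$ thus becomes

$$d(\gamma/v)=0,\qquad d(v\alpha)=0 .$$

The first relation gives $\gamma=v\,d\chi$, and hence (12). The second is the equation for $\chi$ in (13). Finally, the second equation of (5) gives

$$\xi_{\tau\tau}-\xi_{yy}=-\mu\sinh\xi\cosh\xi+\frac{w^2-m^2}{\sinh\xi\cosh\xi},$$

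which is the equation for $\xi$ in (13). Every step is reversible.

## Appendix B. The BTZ Metric from the Holonomy

We recall the description of BTZ geometries by a Killing field [3], in a form that depends smoothly on that field. Any $Z\in\mathfrak{so}(2,2)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ splits as $Z_L+Z_R$. The two parts commute and their squares are multiples of the identity. Define $M$ and $J$ by

$$4Z_L^2=M-J,\qquad 4Z_R^2=M+J,$$

and put $Z^*=Z_L-Z_R$ and $r^2=\langle ZY,ZY\rangle$. On the quadric,

$$\langle Z^*Y,Z^*Y\rangle=M-r^2,\qquad \langle Z^*Y,ZY\rangle=-J/2 .$$

The matrix $N=Z_LZ_R$ is self-adjoint, with $16N^2=M^2-J^2$, and $r^2=M/2-2\langle Y,NY\rangle$. The gradient of $r^2$ on the quadric is therefore $-4(NY+\langle Y,NY\rangle Y)$, and

$$|\nabla r^2|^2=J^2-M^2+4(r^2-M/2)^2=4r^2f .$$

The Killing fields $Z^*Y$ and $ZY$ commute and preserve $r$, and their Gram determinant is $-r^2f$. Where $r^2>0$ and $f>0$, the fields $Z^*Y$, $ZY$ and $f^{-1}\nabla r$ are thus a commuting frame. Its dual forms $dt,d\varphi,dr$ are closed, and in them the metric is (1). Applied to the field $\partial_\varphi$ of (1), with the two factors suitably labelled, this construction returns the original coordinates and parameters.

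The eigenvalues of $\operatorname{ad}Z$ are $0,0,\pm\sqrt{M-J},\pm\sqrt{M+J}$. The exponential map is a local diffeomorphism at $2\pi Z$ exactly when none of them is a nonzero integer multiple of $i$. This is the non-resonance condition.
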